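\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[left=3.5cm,right=3.5cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{obs}[prop]{Observation}
\newtheorem{prob}[prop]{Problem}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oo}{\omega}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\setm}{\setminus}
\newcommand{\tri}{\vartriangleleft}
\newcommand{\rev}[2]{{#1}\circlearrowright{#2}}
\newcommand{\rs}[1]{\mathbb{RS}(#1)}

\title[Cycle reversions and strong components]{Cycle reversions and strong
components in tournaments: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
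\subjclass[2020]{05C20, 05C63, 05C38, 03E05}
\keywords{tournaments, cycle reversion, strong components, dichromatic number}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ellis and Soukup: the
strong components of any tournament can be made finite by reversing a locally
finite sequence of directed cycles. The proof sorts the vertices twice and
takes one minimum cut, and it makes no distinction between regular and
singular cardinals. A small modification shows that 3-cycles suffice.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How close to a linear order can a tournament be brought if the only move
allowed is to turn a directed cycle around? Finitely many such moves preserve
all degrees and all strong components. Infinitely many moves can do much more.

Let us fix the rules. A transfinite sequence
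$\mc C=\langle C_\xi:\xi<\zeta\rangle$ of cycles is \emph{locally finite} if
every edge lies, in one direction or the other, on only finitely many $C_\xi$.
For a digraph $D$, we then obtain $\rev{D}{\mc C}$ by turning the edges that
lie on an odd number of the $C_\xi$. We call a locally finite $\mc C$ a
\emph{reversal sequence} of $D$, and write $\mc C\in\rs D$, if each $C_\xi$ is
a directed cycle of $\rev{D}{(\mc C\uhr\xi)}$. This is the recursive
definition of \cite{ES} written out in one step.

S.~Thomass\'e conjectured that every digraph has a reversal sequence after
which two acyclic sets cover the vertices, that is, the \emph{dichromatic
number} is at most 2. Finite tournaments were treated by B.~Guiduli,
A.~Gy\'arf\'as, S.~Thomass\'e and P.~Weidl \cite{GGTW}, and all finite
digraphs by P.~Charbit.

\begin{theorem}[{\cite{charbit}; see also \cite[Corollary 3.1]{CT}}]
\label{thm:finite}
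Every finite digraph $D$ has a reversal sequence $\mc C$ such that
$\rev{D}{\mc C}$ has dichromatic number at most 2.
\end{theorem}

Our subject is the following result of P.~Ellis and D.~T.~Soukup.

\begin{mthm}[\cite{ES}]
Every tournament $D$, of any cardinality, has a reversal sequence $\mc C$ such
that all strong components of $\rev{D}{\mc C}$ are finite.
\end{mthm}

Applying Theorem \ref{thm:finite} inside each of these components gives the
conjecture for tournaments.

\begin{cor}[\cite{ES}]\label{cor:two}
Every tournament $D$ has a reversal sequence $\mc C$ such that
$\rev{D}{\mc C}$ has dichromatic number at most 2.
\end{cor}

The full conjecture was later proved by Ellis, A.~Jo\'o and Soukup
\cite{EJS}, using elementary submodels and the infinite Menger theorem of
R.~Aharoni and E.~Berger \cite{AB}. They also showed that, in any digraph, the
local edge-connectivities inside strong components can be made finite. The
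components themselves cannot always be made finite, by an example of
C.~B\"urger recorded there.

Our aim is a simpler proof of the Main Theorem. We keep from \cite{ES} the
induction on cardinality, the division into three parts, and the two basic
moves, which turn a single arc or a ray. What changes is the way each part is
carried out. A linear extension of almost inclusion replaces the partition
trees and ultrafilters of Part I. In Part II, sorting by out-degree handles
all uncountable cardinals at once and removes the iterated closure
construction. In Part III, one minimum cut replaces the whole case analysis.
Besides elementary cardinal arithmetic, we use only K\H onig's lemma and the
fact that every partial order extends to a linear order \cite{szp}. No result
of \cite{ES} or \cite{EJS} is assumed.

Section \ref{sec:outline} gives the plan, Section \ref{sec:prelim} the tools,
and Sections \ref{sec:one}--\ref{sec:three} the three parts. In the appendix,
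which the Main Theorem does not need, we show that 3-cycles suffice. This
answers a question from the last section of \cite{ES}.

\subsection*{Notations and terminology}
From now on $D$ is a tournament on the vertex set $V$, and $\kappa,\lambda$
are infinite cardinals. An \emph{arc} $uv$ goes from its tail $u$ to its head
$v$; an \emph{edge} is an unordered pair. We write $N^+(v)$ for the set of
out-neighbours of $v$, $d^+(v)$ for its size, and $D\uhr X$ for the tournament
induced on $X$. Paths, cycles and \emph{rays} (one-way infinite paths
$x_0x_1\dots$) are directed, and we identify them with their arc sets. A
vertex $u$ \emph{reaches} $v$ if there is a path, possibly trivial, from $u$
to $v$. The \emph{strong components} are the classes of mutual reachability.
An arc \emph{leaves} $Y\subseteq V$ if its tail is in $Y$ and its head is not.

A reversal sequence \emph{touches} the edges of its cycles. Reversal sequences
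carried out one after another, along any well-order, form a reversal sequence
as long as each edge is touched by only finitely many of them. We say that a
set of arcs $F$ \emph{can be reversed} if, for some $\mc C\in\rs D$, the
tournament $\rev{D}{\mc C}$ differs from $D$ exactly on $F$.

When $\kappa$ is given, $A\subseteq^*B$ means $|A\setm B|<\kappa$, and $A=^*B$
means $A\subseteq^*B\subseteq^*A$. As in \cite{ES}, a tournament is
\emph{$\kappa$-uniform} if $N^+(u)=^*N^+(v)$ for all of its vertices $u,v$.

\section{An outline of the proof}\label{sec:outline}

By induction on $\kappa=|V|$, it is enough to make every strong component
smaller than $\kappa$.

\subsection*{Part I - outline}
We sort the vertices by their out-neighbourhoods modulo sets of size
$<\kappa$, and reverse the arcs that disagree with this order. This reduces
the problem to $\kappa$-uniform tournaments.

\subsection*{Part II - outline}
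If all out-degrees are $<\kappa$, we arrange that each vertex reaches fewer
than $\kappa$ vertices. For $\kappa=\aleph_0$ we reverse rays, and otherwise
we sort by out-degree.

\subsection*{Part III - outline}
A $\kappa$-uniform tournament splits into a side with small in-degrees and a
side with small out-degrees. We choose the split with the fewest arcs from the
first side to the second. Either there are finitely many such arcs, or all of
them can be reversed. Part II, applied to each side, then finishes the proof.

\section{Preliminaries}\label{sec:prelim}

A \emph{block decomposition} of $D$ is a linearly ordered partition of $V$
such that every arc between two blocks points to the earlier one. Each strong
component lies in a single block, and the strong components themselves form a
block decomposition. Given a reversal sequence inside each block, we may carry
them all out in turn. No edge between blocks is touched, so the decomposition
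survives. Thus \emph{blocks can be treated separately}.

Our first lemma says that a limit of cycles can be reversed. It combines
Observations 3.1 and 3.5 of \cite{ES}; compare also \cite[Section 3]{EJS}.

\begin{lemma}\label{lm:limit}
Let $C_0,C_1,\dots$ be cycles of $D$ and let $F$ be a set of arcs. Suppose
that each arc in $F$ lies on all but finitely many $C_n$, and every other arc
lies on only finitely many. Then $F$ can be reversed, touching only edges of
the $C_n$.
\end{lemma}

\begin{proof}
Put $C_{-1}=\emptyset$, and let $D_n$ be $D$ with only $C_n$ reversed. To pass
from $D_{n-1}$ to $D_n$, we must turn the arcs of $C_n\setm C_{n-1}$ and the
opposites of the arcs of $C_{n-1}\setm C_n$. These form a finite subdigraph of
$D_{n-1}$ in which every vertex has equal in- and out-degree. It is therefore
a union of edge-disjoint cycles, which we reverse one by one.

Do this for $n=0,1,\dots$. Step $n$ touches an edge only if it lies on exactly
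one of $C_{n-1}$ and $C_n$, and for a given edge this happens finitely often.
In the end exactly the arcs of $F$ have been turned.
\end{proof}

\begin{definition}
An arc $uv$ is \emph{$\lambda$-reversible} if $v$ still reaches $u$ after the
deletion of any set of fewer than $\lambda$ arcs.
\end{definition}

\begin{obs}\label{obs:short}
If $uv$ is an arc and $|N^+(v)\setm N^+(u)|\geq\lambda$, then $uv$ is
$\lambda$-reversible. Indeed, the paths $vwu$ for $w\in N^+(v)\setm N^+(u)$
are pairwise edge-disjoint.
\end{obs}

The next lemma is \cite[Lemma 3.3]{ES}, except that the cardinal may vary from
arc to arc.

\begin{lemma}\label{lm:many}
Let $F=\{e_\alpha:\alpha<\tau\}$ be a set of arcs, listed without repetition.
If each $e_\alpha$ is $\lambda_\alpha$-reversible for some infinite cardinal
$\lambda_\alpha>\alpha$, then $F$ can be reversed. In particular, any set of
at most $\lambda$ many $\lambda$-reversible arcs can be reversed.
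\end{lemma}

\begin{proof}
Well-order the pairs $(\alpha,n)\in\tau\times\oo$ so that $\max\{\alpha,n\}$
never decreases. Along this order, choose a path $P_{\alpha,n}$ from the head
of $e_\alpha$ to its tail, avoiding all $e_\beta$ with $\beta<\alpha$ and all
arcs of the paths chosen before. The number of arcs to avoid is finite if
$\alpha$ is finite, and at most $|\alpha|$ otherwise. So it is less than
$\lambda_\alpha$, and the choice is possible.

Now treat the $\alpha<\tau$ in increasing order. When we come to $\alpha$,
exactly the $e_\beta$ with $\beta<\alpha$ have been turned, so the sets
$P_{\alpha,n}\cup\{e_\alpha\}$ for $n<\oo$ are still cycles. Applied to these,
Lemma \ref{lm:limit} turns $e_\alpha$ and nothing else. An edge lies on at
most one of the paths and underlies at most one $e_\alpha$. Hence it is
touched for at most two values of $\alpha$, and the whole sequence is locally
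finite.
\end{proof}

\section{Part I: sorting by out-neighbourhoods}\label{sec:one}

\begin{theorem}\label{thm:one}
If $|V|\leq\kappa$, then for some $\mc C\in\rs D$ the tournament
$\rev{D}{\mc C}$ has a block decomposition into $\kappa$-uniform tournaments.
\end{theorem}

\begin{proof}
Call $u$ and $v$ equivalent if $N^+(u)=^*N^+(v)$. The relation
$N^+(u)\subseteq^*N^+(v)$ partially orders the equivalence classes; extend it
to a linear order $\tri$. If $uv$ is an arc with $[u]\tri[v]$, then
$N^+(v)\not\subseteq^*N^+(u)$, so $uv$ is $\kappa$-reversible by Observation
\ref{obs:short}. There are at most $\kappa$ such arcs, and we reverse them all
by Lemma \ref{lm:many}. The classes now form a block decomposition. No arc
inside a class has changed, so each class induces a $\kappa$-uniform
tournament.
\end{proof}

\section{Part II: small out-degrees}\label{sec:two}

The ray argument below is adapted from \cite[Lemma 5.2]{ES}. The bound
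\eqref{eq:count} is a simple case of A.~Hajnal's set mapping theorem
\cite{hajnal}. It appears in \cite[Section 5]{ES}, as does the idea of turning
arcs that lead from small to large out-degree.

\begin{theorem}\label{thm:two}
If $|V|\leq\kappa$ and all out-degrees are $<\kappa$, then for some
$\mc C\in\rs D$ every vertex of $\rev{D}{\mc C}$ reaches fewer than $\kappa$
vertices.
\end{theorem}

\begin{proof}
\textbf{Case 1: $\kappa=\aleph_0$.} Consider a ray $x_0x_1\dots$. As
$d^+(x_0)$ is finite, $x_kx_0$ is an arc for all large $k$. Lemma
\ref{lm:limit}, applied to the cycles $x_0x_1\dots x_kx_0$, reverses the ray
and touches only edges between its vertices. This lowers $d^+(x_0)$ by one and
preserves all other out-degrees.

List $V$ as $v_0,v_1,\dots$. At stage $n$, keep reversing rays that start at
$v_n$ until there are none. This takes finitely many rays, since $d^+(v_n)$
drops each time. By K\H onig's lemma, the set $R_n$ of vertices that $v_n$ now
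reaches is finite. No arc leaves $R_n$, so no ray meets it, and therefore no
edge meeting $R_n$ is ever touched again. In particular, edges at $v_n$ are
touched only in stages $0,\dots,n$, so the whole sequence is locally finite.
At the end, $v_n$ still reaches only $R_n$.

\smallskip
\textbf{Case 2: $\kappa>\aleph_0$.} Let
$\ell(v)=\max\{d^+(v),\aleph_0\}<\kappa$, always computed in the original
tournament $D$. For every infinite $\lambda$,
\begin{equation}\label{eq:count}
 |\{v:\ell(v)<\lambda\}|\leq\lambda .
\end{equation}
Otherwise, take a set $S$ of $\lambda$ such vertices. Together with its
out-neighbours it has size $\lambda$, so some $v$ with $\ell(v)<\lambda$ is
neither in $S$ nor an out-neighbour of a vertex of $S$. But then
$S\subseteq N^+(v)$, a contradiction.

Let $F_\lambda$ be the set of arcs $uv$ with $\lambda=\ell(u)<\ell(v)$. These
are $\lambda^+$-reversible by Observation \ref{obs:short}. Counting arcs by
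their tails, \eqref{eq:count} gives $|F_\lambda|\leq\lambda^+$ and
$|\bigcup_{\nu<\lambda}F_\nu|\leq\lambda$. List the sets $F_\lambda$ one after
another by increasing $\lambda$, each in order type at most $\lambda^+$. An
arc of $F_\lambda$ then has at most $\lambda$ predecessors, so Lemma
\ref{lm:many} reverses the union of all the $F_\lambda$.

Now $\ell$ never increases along an arc. A vertex $w$ has gained only
out-neighbours $u$ with $\ell(u)<\ell(w)$, so its new out-degree is at most
$\ell(w)$ by \eqref{eq:count}. Hence all vertices that $v$ reaches have
out-degree at most $\ell(v)$, and so $v$ reaches at most $\ell(v)<\kappa$
vertices.
\end{proof}

Changing the direction of every arc gives the dual statement: if
$|V|\leq\kappa$ and all in-degrees are $<\kappa$, we can arrange that every
vertex is reached by fewer than $\kappa$ vertices.

\section{Part III: a minimum cut}\label{sec:three}

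Clearing a cut of its outgoing arcs is also a step in \cite[Section 4]{EJS},
where it rests on the infinite Menger theorem. Here it is enough to take a cut
of least size.

\begin{theorem}\label{thm:three}
If $|V|\leq\kappa$ and $D$ is $\kappa$-uniform, then for some $\mc C\in\rs D$
all strong components of $\rev{D}{\mc C}$ have size $<\kappa$.
\end{theorem}

\begin{proof}
Call $Y\subseteq V$ \emph{typical} if $Y=^*N^+(v)$ for all $v\in V$. By
uniformity, every out-neighbourhood is typical. Choose a typical $Y$ for which
the number $\mu\leq\kappa$ of arcs leaving $Y$ is least. Since $Y$ is typical,
all out-degrees of $D\uhr(V\setm Y)$ and all in-degrees of $D\uhr Y$ are
$<\kappa$.

We claim that if $\mu$ is infinite, then every arc $uv$ is $\mu$-reversible.
If not, delete fewer than $\mu$ arcs so that the set $Z$ of vertices which $v$
still reaches does not contain $u$. Every arc of $D$ leaving $Z$ has been
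deleted, so there are fewer than $\mu$ of them. They include the arcs from $v$
to $N^+(v)\setm Z$ and from $Z\setm N^+(u)$ to $u$. Hence
\[
 N^+(v)\subseteq^*Z\subseteq^*N^+(u),
\]
and $Z$ is typical. This contradicts the choice of $Y$.

So if $\mu$ is infinite, we reverse the $\mu$ arcs leaving $Y$ by Lemma
\ref{lm:many}; if $\mu$ is finite, we do nothing. Either way, only finitely
many arcs now leave $Y$, and the tournaments on $Y$ and $V\setm Y$ are
unchanged. Apply Theorem \ref{thm:two} inside $V\setm Y$ and its dual inside
$Y$.

Let $K$ be a strong component of the resulting tournament, and fix $v\in K$.
For $w\in K\setm Y$, take a path from $v$ to $w$. Its longest final segment
outside $Y$ starts at $v$ or at the head of an arc leaving $Y$. There are
finitely many such starting points, and each reaches fewer than $\kappa$
vertices within $V\setm Y$. So $|K\setm Y|<\kappa$. Dually, each
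$w\in K\cap Y$ reaches, within $Y$, either $v$ or the tail of an arc leaving
$Y$. So $|K\cap Y|<\kappa$ as well.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We use induction on $|V|$, the finite case being trivial. Let $|V|=\kappa$ be
infinite. Apply Theorem \ref{thm:one}, and then Theorem \ref{thm:three} inside
each block. All strong components now have size $<\kappa$. They form a block
decomposition, and we apply the induction hypothesis inside each of them.
These three reversal sequences, one after the other, make all strong
components finite.
\end{proof}

\section{Appendix: 3-cycles suffice}\label{sec:tri}

\begin{theorem}\label{thm:tri}
In the Main Theorem and in Corollary \ref{cor:two}, the sequence $\mc C$ can
be chosen to consist of 3-cycles.
\end{theorem}

We recall the triangulation used in \cite[Appendix C]{ES}.

\begin{obs}\label{obs:fan}
Let $z$ be a vertex of a cycle $C$ in a tournament. Then $C$ can be reversed
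by finitely many 3-cycles, touching only edges of $C$ and edges from $z$ to
other vertices of $C$.
\end{obs}

\begin{proof}
Let $C=zx_1\dots x_kz$ with $k\geq3$. The chord $\{z,x_2\}$ divides $C$ into a
triangle and a shorter cycle through $z$. One of the two is directed, and once
it is reversed the other is directed. Reversing both turns $C$ and restores
the chord. Use induction for the shorter cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
The proof of the Main Theorem reverses cycles in two places only: for the rays
in Theorem \ref{thm:two}, and in Lemma \ref{lm:many}.

For a ray $x_0x_1\dots$, choose $m$ such that $x_kx_0$ is an arc for all
$k\geq m$. Reverse the cycle $x_0\dots x_mx_0$ by Observation \ref{obs:fan},
and then the 3-cycles $x_0x_kx_{k+1}x_0$ for $k=m,m+1,\dots$. As before, this
turns exactly the ray and touches only edges between its vertices.

In Lemma \ref{lm:many}, when $P_{\alpha,n}$ is to be chosen, let $S$ consist
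of the vertices of all earlier paths and of all $e_\beta$ with
$\beta\leq\alpha$. Since $|S|<\lambda_\alpha$, we can require $P_{\alpha,n}$
to avoid every arc with both ends in $S$. Call its vertices outside $S$
\emph{new} for $(\alpha,n)$. Every arc of $P_{\alpha,n}$ has a new end, and
each vertex is new for at most one pair.

Step $n$ of the reversal of $e_\alpha$ uses finitely many cycles. They
partition $P_{\alpha,n}$ together with the opposite of $P_{\alpha,n-1}$, or
together with $e_\alpha$ if $n=0$. A path contains no cycle, so each of these
cycles includes an arc of $P_{\alpha,n}$, and hence a vertex $z$ that is new
for $(\alpha,n)$. Reverse it by Observation \ref{obs:fan} with this $z$. An
edge gains extra touches only in the steps for which one of its ends is new.
There are at most two such steps and each is finite, so the sequence remains
locally finite.

Finally, for Corollary \ref{cor:two}, apply Observation \ref{obs:fan} to the
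cycles that Theorem \ref{thm:finite} provides inside each finite component.
\end{proof}

\section{Open problems}

The appendix relies on our freedom to choose the auxiliary paths. It does not
settle the following stronger question of Ellis and Soukup, who answered it
positively for countable sequences.

\begin{prob}[\cite{ES}]
Given a tournament $D$ and $\mc C\in\rs D$, can $\rev{D}{\mc C}$ always be
obtained from $D$ by a reversal sequence of 3-cycles?
\end{prob}

\end{document}
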